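\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1} - \textit{#2}}

\title[Comparison for censored Neumann problems]{A short proof of the comparison principle for censored nonlocal Hamilton-Jacobi equations with Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Neumann problems for Hamilton-Jacobi equations with a censored jump operator of order less than $1$, in a possibly unbounded domain of class $W^{2,\infty}$. Ghilli proved a comparison principle for bounded semicontinuous viscosity sub- and supersolutions, for coercive Hamiltonians and for Hamiltonians of Bellman type. We give a short, self-contained proof of her theorem under the same assumptions. One doubling of variables covers both classes of Hamiltonians, interior points and all types of boundary points. No blow-up supersolution, auxiliary equation for the difference, or flattening of the boundary is needed.
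\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the comparison principle, due to Ghilli \cite[Theorem 3.1]{G}, for the Neumann problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u-\I[u](x)+H(x,Du)=0 & \mbox{in } \Omega,\\[2pt]
\frac{\partial u}{\partial n}=0 & \mbox{on } \partial\Omega.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^N$ is open, $n$ is its exterior unit normal, $H:\Ob\times\R^N\to\R$ is continuous, and $\I$ is the \emph{censored} operator
\begin{equation}\label{I}
\I[u](x)=\int_{J_x}[u(x+j(x,z))-u(x)]\,d\mu_x(z),\qquad J_x=\{z: x+j(x,z)\in\Ob\}.
\end{equation}
The measures $\mu_x$ are at most as singular as $|z|^{-N-\sigma}dz$, with $\sigma\in(0,1)$.

In probabilistic terms, \eqref{I} describes a jump process which is kept in $\Ob$ by suppressing the jumps that would leave it; see \cite{BBC}. The viscosity approach to the corresponding Neumann problems began with Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ}, who treated linear equations in a half space. For $\sigma<1$ their argument rests on a supersolution that blows up at the boundary. Dirichlet problems in which a gradient term dominates the nonlocal one were studied in \cite{T,BT1}, and for censored operators in \cite{BT2}.

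Ghilli's theorem concerns general domains and two classes of Hamiltonians. The first consists of \emph{coercive} Hamiltonians, such as $a(x)|p|^m-f(x)$ with $\inf a>0$ and $m>\sigma$. The second consists of Hamiltonians of \emph{Bellman type} whose drifts, at each boundary point, all point strictly inwards, all point strictly outwards, or include one of each kind.

The difficulty is that, after doubling the variables, the operator is evaluated at two points $x,y$ where different jumps are suppressed. The set $J_x\triangle J_y$ may contain arbitrarily small jumps, and it is thin enough only if $x$ and $y$ are nearly equidistant from the boundary. To our knowledge, the only proof so far is the one in \cite{G}. It first derives an auxiliary inequality for the difference of the two functions, separately for each class of Hamiltonians. In the Bellman case it distinguishes the three types of boundary points. For inward drifts it constructs a blow-up supersolution. In the other cases it runs a smooth and a nonsmooth doubling in parallel to obtain equidistant points, and then estimates $J_x\triangle J_y$ in flattened coordinates.

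Our proof is based on three observations.

\begin{itemize}
\item[(1)] \emph{The three types of boundary points amount to one condition}: the homogeneous part $h$ of $H$ does not vanish at $\pm n$. If the penalization has slope of order $L$, the nonlocal terms contribute only $O(L^\sigma)$. The two viscosity inequalities together then force $h$ to vanish at the limit of the gradients divided by $L$. So this limit cannot be close to the normal direction, which makes $x$ and $y$ nearly equidistant from $\partial\Omega$. The signs of the drifts play no role, and no barrier is needed.
\item[(2)] \emph{Approximate equidistance is enough}, and what is needed about $J_x\triangle J_y$ follows from the volume of a thin layer around $\partial\Omega$. This removes the nonsmooth doubling and the change of coordinates.
\item[(3)] \emph{At a global maximum the nonlocal terms are absolutely convergent integrals.} If the censoring is put into the kernels, a single pointwise identity compares them. No auxiliary equation is needed, nor any passage to the limit in the integrals of $u$ and $v$.
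\end{itemize}

Several ingredients are borrowed. We take from \cite{G} the Lipschitz penalization with an additional term in the difference of the distances to the boundary, and the idea that the Hamiltonian forces this difference to be small. Estimate \eqref{small} below extends \cite[Lemma 4.1]{G}, which concerns equidistant points. The balance between $L^m$ and $L^\sigma$ for coercive Hamiltonians appears in \cite{BT2}. Separating two L\'evy measures into a common part and a remainder is a known device, see \cite{BCI,CLLT}, and \cite{GMS} for general couplings. Evaluating the operator on the solution itself at a contact point is also standard, see \cite{CS}. So are the scaling of the subsolution for superlinear Hamiltonians \cite{BKLT,G} and the use of the distance function to rule out the Neumann condition \cite{CIL}. No result from these papers is used in the proof.

\subsection{Organization of the paper}
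Section \ref{sec:ass} contains the assumptions and the notion of solution, and Section \ref{sec:main} the statement of the theorem. Section \ref{sec:key} gives the estimate on the censored kernels. The theorem is proved in Section \ref{sec:proof}.

\section{Assumptions and notion of solution}\label{sec:ass}

The assumptions are those of \cite{G}, with the same labels. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$, so that $\Ob=\{d\geq0\}$.
\begin{itemize}
\item[(O)] Each point of $\partial\Omega$ is the centre of a ball on which $d$ is the last component of a $W^{2,\infty}$-diffeomorphism.
\end{itemize}
We use only the following consequences: $Dd$ exists and is locally Lipschitz in an open neighbourhood $V$ of $\partial\Omega$, $Dd=-n$ on $\partial\Omega$, and $\partial\Omega$ is Lebesgue-null. No uniformity along $\partial\Omega$ is required. If $\Omega=\R^N$, all statements about the boundary are void.

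The measures $\mu_x$ are nonnegative and have densities. There are $\sigma\in(0,1)$ and positive constants such that, for all $x,y\in\Ob$ and all $z$:
\begin{itemize}
\item[(M)] $\frac{d\mu_x}{dz}\leq C_\mu|z|^{-N-\sigma}$ and $\big|\frac{d\mu_x}{dz}-\frac{d\mu_y}{dz}\big|\leq D_\mu|x-y||z|^{-N-\sigma}$;
\item[(J0)] $j(x,\cdot)$ is a $C^1$-diffeomorphism of $\R^N$, and $|Dj^{-1}(x,\cdot)|\leq A_j$;
\item[(J1)] $\tilde C_j|z|\leq|j(x,z)|\leq C_j|z|$ and $|j(x,z)-j(y,z)|\leq D_j|x-y||z|$.
\end{itemize}
For a function $w$ on $\Ob$ and $z\in J_x$ we set
\[
k_x(z)=\frac{d\mu_x}{dz}(z),\qquad \Delta w(x,z)=w(x+j(x,z))-w(x),
\]
and we let both be $0$ for $z\notin J_x$. Thus $\I[w](x)=\int\Delta w(x,z)k_x(z)\,dz$. By scaling, and since $0<\sigma<1$,
\begin{equation}\label{scal}
\int_{\R^N}\min\{1,a|z|\}\,|z|^{-N-\sigma}dz=c_{N,\sigma}\,a^\sigma\qquad(a>0).
\end{equation}

\subsection{Hamiltonians of Bellman type}
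Let $\A$ be a compact metric space, let $b:\Ob\times\A\to\R^N$ and $l:\Ob\times\A\to\R$ be bounded and continuous, and let
\[
H(x,p)=\sup_{\alpha\in\A}\{-b(x,\alpha)\cdot p-l(x,\alpha)\}.
\]
We assume, for a modulus of continuity $\omega_l$, a constant $C_b$ and all $x,y,\alpha$:
\begin{itemize}
\item[(C)] $|l(x,\alpha)-l(y,\alpha)|\leq\omega_l(|x-y|)$;
\item[(L)] $|b(x,\alpha)-b(y,\alpha)|\leq C_b|x-y|$.
\end{itemize}
Let $\Gamma_{\rm in}$, $\Gamma_{\rm out}$ and $\Gamma$ be the sets of $x\in\partial\Omega$ at which $\alpha\mapsto b(x,\alpha)\cdot n(x)$ is, respectively, always negative, always positive, or takes both strict signs.
\begin{itemize}
\item[(B)] The sets $\Gamma_{\rm in},\Gamma_{\rm out},\Gamma$ cover $\partial\Omega$, and each is a union of connected components of $\partial\Omega$.
\end{itemize}
The \emph{homogeneous part} of $H$ is $h(x,p)=\max_{\alpha}\{-b(x,\alpha)\cdot p\}$. It is continuous, it is positively homogeneous and $\|b\|_\infty$-Lipschitz in $p$, and $|H-h|\leq\|l\|_\infty$. On $\partial\Omega$ we have $h(x,n)=-\min_\alpha b\cdot n$ and $h(x,-n)=\max_\alpha b\cdot n$. Hence (B) gives
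\begin{equation}\label{NC}
h(x,n(x))\neq0\quad\mbox{and}\quad h(x,-n(x))\neq0\qquad\mbox{for all }x\in\partial\Omega.
\end{equation}
This is our only use of (B).

\subsection{Coercive Hamiltonians}
Below, $x,y\in\Ob$ and $p,q\in\R^N$ are arbitrary, the constants are positive, and $\omega_1$ is a nondecreasing modulus of continuity. A coercive Hamiltonian satisfies
\begin{itemize}
\item[(H1)] $H(x,p)\geq c_0|p|^m-D_0$ for some $m>\sigma$.
\end{itemize}
In the \emph{sublinear} case we also assume
\begin{itemize}
\item[(Ha)] $H(y,q)-H(x,p)\leq\omega_1(|x-y|)(1+|q|)+C_H|p-q|$.
\end{itemize}
In the \emph{superlinear} case we assume instead that, for some $m>1$,
\begin{itemize}
\item[(Hb)] $H(x,p)-\theta H(x,p/\theta)\leq(1-\theta)\big(A-\bar C(m-1)|p|^m\big)$ for all $\theta\in(0,1)$;
\item[(Hc)] $H(y,q)-H(x,p)\leq\omega_1(|x-y|)(1+(|p|\vee|q|)^m)+C_H|p-q|(|p|\vee|q|)^{m-1}$.
\end{itemize}

\subsection{Viscosity solutions}
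For $\xi>0$, let $\I_\xi$ and $\I^\xi$ be the parts of the integral \eqref{I} over $|z|<\xi$ and $|z|\geq\xi$, and put
\[
F_\xi[u,\phi](x)=u(x)-\I_\xi[\phi](x)-\I^\xi[u](x)+H(x,D\phi(x)).
\]

\begin{defn}\label{def}
A bounded usc function $u$ on $\Ob$ is a \emph{subsolution} of \eqref{P} if, whenever $\phi\in C^1(\R^N)$, $\xi>0$ and $x\in\Ob$ maximizes $u-\phi$ over $\bar B_{C_j\xi}(x)\cap\Ob$, we have
\[
F_\xi[u,\phi](x)\leq0,\qquad\mbox{or else}\qquad x\in\partial\Omega\ \mbox{ and }\ D\phi(x)\cdot n(x)\leq0.
\]
Bounded lsc \emph{supersolutions} are defined in the same way, with minimum points and both inequalities reversed. A \emph{solution} is both a sub- and a supersolution.
\end{defn}

At a global extremum the parameter $\xi$ can be dispensed with.

\begin{lem}\label{lem:full}
Let $u$ be a subsolution, let $\phi\in C^1(\R^N)$, and let $x$ maximize $u-\phi$ over $\Ob$. If $x\in\partial\Omega$, assume that $D\phi(x)\cdot n(x)>0$. Then the integral $\I[u](x)$ converges absolutely and
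\[
u(x)-\I[u](x)+H(x,D\phi(x))\leq0.
\]
The same holds for supersolutions at global minimum points, with both inequalities reversed.
\end{lem}

\begin{proof}
We have $\Delta u(x,z)\leq\min\{2\|u\|_\infty,\Delta\phi(x,z)\}\leq C\min\{1,|z|\}$, so the positive part of $\Delta u(x,\cdot)k_x$ is integrable. As $\xi\to0$, monotone convergence gives $\I^\xi[u](x)\to\I[u](x)\in[-\infty,\infty)$, while $\I_\xi[\phi](x)\to0$. Since $F_\xi[u,\phi](x)\leq0$ for every $\xi$, the limit is finite and the inequality follows. The proof for supersolutions is symmetric.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}[Comparison; {\cite[Theorem 3.1]{G}}]\label{thm}
Let $\Omega\subset\R^N$ be open, and assume {\rm(O), (M), (J0), (J1)}. Suppose that $H$ is of Bellman type and satisfies {\rm(C), (L), (B)}, or that it satisfies {\rm(H1), (Ha)}, or that it satisfies {\rm(H1), (Hb), (Hc)}. If $u$ is a bounded usc subsolution and $v$ is a bounded lsc supersolution of \eqref{P}, then $u\leq v$ in $\Ob$.
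\end{thm}

\begin{cor}[Uniqueness]
Under these assumptions, \eqref{P} has at most one bounded solution.
\end{cor}

For existence by Perron's method and for the evolution problem we refer to \cite{G}.

\section{A preliminary lemma on the kernels}\label{sec:key}

We start with an elementary inequality. Let $f$ and $Df$ be Lipschitz on an open convex set containing the closed balls of radius $C_j|z|$ around $x,y\in\Ob$. Then
\begin{equation}\label{second}
\big|[f(x+j(x,z))-f(y+j(y,z))]-[f(x)-f(y)]\big|\leq C_f|x-y||z|.
\end{equation}
Indeed, replacing $j(y,z)$ by $\eta=j(x,z)$ costs at most $\mathrm{Lip}(f)D_j|x-y||z|$, and the expression then becomes $\int_0^1[Df(x+t\eta)-Df(y+t\eta)]\cdot\eta\,dt$.

\begin{lem}\label{lem:key}
Let $L\to\infty$ along a sequence, and let $x=x_L$ and $y=y_L$ be points of $\Ob$ converging to $x_0$, with $L|x-y|\to0$. If $x_0\in\partial\Omega$, assume also that $L|d(x)-d(y)|^{1-\sigma}\to0$. Then
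\[
\int_{\R^N}\min\{1,L|z|\}\,|k_x(z)-k_y(z)|\,dz\to0.
\]
\end{lem}

\begin{proof}
Let $E=J_x\triangle J_y$. By (M),
\[
|k_x-k_y|\leq\big(D_\mu|x-y|+C_\mu\mathbf 1_E\big)|z|^{-N-\sigma}.
\]
By \eqref{scal}, the first term contributes $O(|x-y|L^\sigma)$, which tends to $0$. Next, $\mathbf 1_E(z)\to0$ unless $x_0+j(x_0,z)\in\partial\Omega$, and by (J0) these $z$ form a null set. By dominated convergence, $E\setminus B_r$ contributes $o(1)$ for each fixed $r>0$. If $x_0\in\Omega$, then $E\cap B_r$ is empty for $r$ small and $L$ large, and we are done.

If $x_0\in\partial\Omega$, it suffices to find $r>0$ and $C$ such that, for $L$ large,
\begin{equation}\label{small}
\int_{E\cap B_r}|z|^{1-N-\sigma}dz\leq C\big(a^{1-\sigma}+|x-y|\big),\qquad a=|d(x)-d(y)|.
\end{equation}
Take a ball $U=B_{2C_jr}(x_0)$ on which $Dd$ is Lipschitz and $-Dd\cdot n(x_0)\geq1/2$. Let $L$ be so large that $x,y\in B_{C_jr}(x_0)$, and let $0<t\leq r$. For $z\in E\cap B_t$, exactly one of the numbers $d(x+j(x,z))$ and $d(y+j(y,z))$ is negative. Hence \eqref{second} gives
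\[
|d(x+j(x,z))|\leq s:=a+C|x-y|t.
\]
So $z\mapsto x+j(x,z)$ maps $E\cap B_t$ into the layer $B_{C_jt}(x)\cap\{|d|\leq s\}\subset U$. Every line parallel to $n(x_0)$ meets this layer in length at most $\min\{2C_jt,4s\}$. By Fubini's theorem and (J0),
\[
|E\cap B_t|\leq Ct^{N-1}\big(\min\{t,a\}+|x-y|t\big).
\]
Summing over the shells $B_t\setminus B_{t/2}$ with $t=2^{-i}r$, $i\geq0$, we bound the integral in \eqref{small} by
\[
C\sum_{t\leq a}t^{1-\sigma}+Ca\sum_{t>a}t^{-\sigma}+C|x-y|\sum_t t^{1-\sigma}\leq C\big(a^{1-\sigma}+|x-y|\big).\qedhere
\]
\end{proof}

\section{Proof of the comparison principle}\label{sec:proof}

Fix $x_*\in\Ob$ and $\nu\in(0,1)$. Fix $\theta\in[\frac12,1)$ in the superlinear case, and let $\theta=1$ otherwise. Put
\[
w=\theta u,\qquad H_\theta(x,p)=\theta H(x,p/\theta),\qquad\Lambda=2\|u\|_\infty+2\|v\|_\infty.
\]
We shall let a parameter $L$ tend to infinity, then $\nu\to0$, and finally $\theta\to1$. Constants $C_0$ depend only on $\Lambda$ and on the data. Constants $C$ may also depend on $x_*,\nu,\theta$, but not on $L$. Throughout, $L$ is large and we pass to subsequences freely.

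\step{1}{Doubling the variables.}
Let $R=\Lambda/\nu+2|x_*|+6$ and $S=\partial\Omega\cap\bar B_R$. Choose $s\in(0,\frac12)$ so that the closed $2s$-neighbourhood of the compact set $S$ lies in $V$. Take a smooth cut-off $0\leq\zeta\leq1$, supported in this neighbourhood and equal to $1$ near $S$, with $|D\zeta|\leq2/s$. Set $\rho=\zeta d$, or $\rho=0$ if $S$ is empty. Then $D\rho$ is Lipschitz on $\R^N$, $|D\rho|\leq5$, $0\leq\rho\leq1$ on $\Ob$, and $\rho=d$ near $S$. The function $g(x)=\sqrt{1+|x|^2}+2(1-\rho(x))$ therefore satisfies
\begin{equation}\label{g}
|x|\leq g(x)\leq|x|+3\ \mbox{ on }\Ob,\qquad|Dg|\leq11,\qquad Dg\cdot n\geq1\ \mbox{ on }S.
\end{equation}
If $H$ is of Bellman type and $S\neq\emptyset$, then \eqref{NC} and compactness allow us to define
\[
\gamma=\min_{x\in S}\,\min_{\pm}|h(x,\pm n(x))|>0,\qquad K=2\|b\|_\infty/\gamma.
\]
In all other cases let $K=0$.

Choose $\delta=\delta_L\in(0,1)$ so small that $L\delta^{1-\sigma}\to0$ and, in the coercive cases, $L\omega_1(\delta)\to0$. For a scalar or a vector $t$, let $\chi(t)=\sqrt{|t|^2+\delta^2}-\delta$. Then $0\leq\chi(t)\leq|t|\leq\chi(t)+\delta$ and $|D\chi|\leq1$. Moreover,
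\begin{equation}\label{chi}
|D\chi(t)|\leq1/\sqrt2\quad\Longrightarrow\quad|t|\leq\delta.
\end{equation}
Our test function is
\[
\phi(x,y)=\nu g(x)+\nu g(y)+L\chi(x-y)+KL\chi(\rho(x)-\rho(y)).
\]
By \eqref{g}, the function $w(x)-v(y)-\phi(x,y)$ attains its maximum over $\Ob\times\Ob$. From now on $(x,y)=(x_L,y_L)$ denotes a maximum point. For every $X\in\Ob$,
\begin{equation}\label{diag}
\phi(x,y)\leq w(x)-v(y)-w(X)+v(X)+2\nu g(X).
\end{equation}
Taking $X=x_*$ gives $\phi(x,y)\leq\nu R$. Hence $x,y\in\bar B_R$ and $|x-y|\to0$, and we may assume that $x,y\to x_0\in\Ob\cap\bar B_R$. Taking $X=x_0$ and using the semicontinuity of $w$ and $v$, we get $L\chi(x-y)\to0$. Since $L\delta\to0$, it follows that
\begin{equation}\label{close}
L|x-y|\to0.
\end{equation}

\step{2}{The viscosity inequalities.}
Let $e=D\chi(x-y)$ and $\tau=\chi'(\rho(x)-\rho(y))$, and put
\begin{align*}
p&=D_x\phi(x,y)=Le+KL\tau D\rho(x)+\nu Dg(x),\\
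q&=-D_y\phi(x,y)=Le+KL\tau D\rho(y)-\nu Dg(y).
\end{align*}
By \eqref{g} and \eqref{close},
\begin{equation}\label{pq}
|p|+|q|\leq CL,\qquad|p-q|\leq22\nu+CL|x-y|\leq23\nu.
\end{equation}
Suppose that $x\in\partial\Omega$. Then $x\in S$, so $D\rho(x)=-n(x)$ and $\rho(x)=0\leq\rho(y)$. Thus $\tau\leq0$, and Taylor's formula for $\rho$ gives $n(x)\cdot(x-y)\geq-C|x-y|^2$. It follows that $e\cdot n(x)\geq-C|x-y|$ and
\[
p\cdot n(x)\geq\nu-CL|x-y|>0.
\]
Since $\phi$ is symmetric, we likewise have $q\cdot n(y)<0$ if $y\in\partial\Omega$. We apply Lemma \ref{lem:full} to $u$ with the test function $\phi(\cdot,y)/\theta$, and to $v$ with $-\phi(x,\cdot)$. This gives
\begin{equation}\label{visc}
w(x)-\I[w](x)+H_\theta(x,p)\leq0\leq v(y)-\I[v](y)+H(y,q),
\end{equation}
with absolutely convergent integrals.

\step{3}{The two points are nearly equidistant from the boundary.}
The function $\phi$ is $CL$-Lipschitz. Comparing the maximum point with $(x+j(x,z),y)$ and with $(x,y+j(y,z))$, and using that $w$ and $v$ are bounded, we find
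\begin{equation}\label{one}
\Delta w(x,z)\leq C\min\{1,L|z|\},\qquad-\Delta v(y,z)\leq C\min\{1,L|z|\}.
\end{equation}
By (M), \eqref{scal} and \eqref{visc},
\begin{equation}\label{Hbound}
H_\theta(x,p)\leq CL^\sigma,\qquad H(y,q)\geq-CL^\sigma.
\end{equation}
We claim that
\begin{equation}\label{equi}
|d(x)-d(y)|\leq\delta\qquad\mbox{if }x_0\in\partial\Omega.
\end{equation}

If $H$ is coercive, then (H1) and \eqref{Hbound} give $|p|\leq CL^{\sigma/m}=o(L)$. Since $K=0$, this means that $e\to0$. By \eqref{chi} we get $|x-y|\leq\delta$, wherever $x_0$ lies, and \eqref{equi} follows.

Let $H$ be of Bellman type and $x_0\in\partial\Omega$, so that $x_0\in S$. We may assume that $e\to e_0$ and $\tau\to\tau_0$. Then $p/L$ and $q/L$ have the same limit $P=e_0-K\tau_0n(x_0)$. Dividing the two inequalities \eqref{Hbound} by $L$ and passing to the limit, we obtain $h(x_0,P)=0$. Consequently
\[
\gamma K|\tau_0|\leq|h(x_0,-K\tau_0n(x_0))|=|h(x_0,P-e_0)-h(x_0,P)|\leq\|b\|_\infty,
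\]
that is, $|\tau_0|\leq1/2$. Since $\rho=d$ near $x_0$, \eqref{chi} gives \eqref{equi}.

\step{4}{The nonlocal terms.}
For $z\in J_x\cap J_y$, compare the maximum point with $(x+j(x,z),y+j(y,z))$. By \eqref{g}, (J1) and \eqref{second} with $f=\rho$,
\[
\Delta w(x,z)-\Delta v(y,z)\leq\big(22C_j\nu+CL|x-y|\big)|z|.
\]
The left-hand side is also at most $\Lambda$. So by \eqref{close} it is at most $C_0\min\{1,\nu|z|\}$. Let $k=\min\{k_x,k_y\}$, which vanishes outside $J_x\cap J_y$. Omitting the arguments and using \eqref{one}, we have for all $z\neq0$
\begin{align*}
k_x\Delta w-k_y\Delta v&=k\,(\Delta w-\Delta v)+(k_x-k)\Delta w+(k_y-k)(-\Delta v)\\
&\leq C_0\min\{1,\nu|z|\}\,k+C\min\{1,L|z|\}\,|k_x-k_y|.
\end{align*}
Lemma \ref{lem:key} applies by \eqref{close}, \eqref{equi} and the choice of $\delta$. Integrating and using \eqref{scal}, we get
\begin{equation}\label{nonloc}
\I[w](x)-\I[v](y)\leq C_0\nu^\sigma+o(1)\qquad\mbox{as }L\to\infty.
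\end{equation}

\step{5}{The Hamiltonian terms and conclusion.}
We claim that, for $\nu$ small enough depending on $\theta$,
\begin{equation}\label{ham}
H(y,q)-H_\theta(x,p)\leq C_0(\nu+1-\theta)+o(1)\qquad\mbox{as }L\to\infty.
\end{equation}
In the Bellman case, (C), (L) and \eqref{pq} bound the left-hand side by
\[
23\|b\|_\infty\nu+CL|x-y|+\omega_l(|x-y|).
\]
In the sublinear case, $|x-y|\leq\delta$ by Step 3, so (Ha) and \eqref{pq} bound it by $23C_H\nu+CL\omega_1(\delta)$. In the superlinear case, (Hc), (Hb) and \eqref{pq} bound it by
\[
C_0\big(\omega_1(|x-y|)+\nu\big)(1+|p|^m)+(1-\theta)\big(A-\bar C(m-1)|p|^m\big).
\]
This is at most $(1-\theta)(A+\bar C(m-1))$ once $2C_0\nu\leq(1-\theta)\bar C(m-1)$ and $\omega_1(|x-y|)\leq\nu$. Thus \eqref{ham} holds in all cases.

By \eqref{visc}, \eqref{nonloc} and \eqref{ham}, we have $w(x)-v(y)\leq C_0(\nu^\sigma+1-\theta)+o(1)$. We insert this in \eqref{diag} with $X=x_*$, use $\phi(x,y)\geq0$, and let $L\to\infty$:
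\[
\theta u(x_*)-v(x_*)\leq C_0(\nu^\sigma+1-\theta)+2\nu(|x_*|+3).
\]
Letting $\nu\to0$, and then $\theta\to1$ in the superlinear case, gives $u(x_*)\leq v(x_*)$. Since $x_*\in\Ob$ was arbitrary, Theorem \ref{thm} is proved. \qed

\begin{rem}
The convexity of the Bellman Hamiltonian was not used. The same proof applies to Isaacs Hamiltonians $\inf_\beta\sup_\alpha\{-b\cdot p-l\}$ with compact control sets and bounded continuous coefficients satisfying (C) and (L). One replaces (B) by \eqref{NC} for $h=\min_\beta\max_\alpha\{-b\cdot p\}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCGJ} G. Barles, E. Chasseigne, C. Georgelin, E. R. Jakobsen, On Neumann type problems for nonlocal equations set in a half space. Trans. Amer. Math. Soc. 366 (2014), 4873--4917.

\bibitem{BCI} G. Barles, E. Chasseigne, C. Imbert, H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations. J. Eur. Math. Soc. 13 (2011), 1--26.

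\bibitem{BKLT} G. Barles, S. Koike, O. Ley, E. Topp, Regularity results and large time behavior for integro-differential equations with coercive Hamiltonians. Calc. Var. Partial Differential Equations 54 (2015), 539--572.

\bibitem{BT1} G. Barles, E. Topp, Existence, uniqueness and asymptotic behavior for nonlocal parabolic problems with dominating gradient terms. arXiv:1404.7804.

\bibitem{BT2} G. Barles, E. Topp, Lipschitz regularity for censored subdiffusive integro-differential equations with superfractional gradient terms. Nonlinear Anal. 131 (2016), 3--31.

\bibitem{BBC} K. Bogdan, K. Burdzy, Z.-Q. Chen, Censored stable processes. Probab. Theory Related Fields 127 (2003), 89--152.

\bibitem{CS} L. Caffarelli, L. Silvestre, Regularity theory for fully nonlinear integro-differential equations. Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CLLT} A. Ciomaga, T. M. L\^e, O. Ley, E. Topp, Comparison principle for general nonlocal Hamilton-Jacobi equations with superlinear gradient. arXiv:2409.11124.

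\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations. Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{G} D. Ghilli, On Neumann problems for nonlocal Hamilton-Jacobi equations with dominating gradient terms. arXiv:1601.04308.

\bibitem{GMS} N. Guillen, C. Mou, A. \'Swi\c{e}ch, Coupling L\'evy measures and comparison principles for viscosity solutions. arXiv:1805.06955.

\bibitem{T} E. Topp, Existence and uniqueness for integro-differential equations with dominating drift terms. Comm. Partial Differential Equations 39 (2014), 1523--1554.

\end{thebibliography}
\end{document}
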